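\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\def\ee{\mathrm{e}}\def\ii{\mathrm{i}}\def\dd{\mathrm{d}}
\def\Z{\mathbb{Z}}\def\N{\mathbb{N}}\def\T{\mathbb{T}}\def\G{\mathbb{G}}
\def\cL{\mathcal{L}}\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}
\def\sT{\mathsf{T}}\def\sG{\mathsf{G}}\def\sE{\mathsf{E}}\def\sF{\mathsf{F}}\def\sW{\mathsf{W}}
\def\bk{\bm{k}}\def\btau{\bm{\tau}}\def\bth{\bm{\theta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf Many-mode stability and heating of marginally driven Tomonaga-Luttinger liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the dynamical phase diagram, with all bosonic modes included, of a Tomonaga-Luttinger liquid whose Luttinger parameter is switched periodically between two values. The stable phase is a finite union of lines and points in the torus of step durations, and we list them exactly. Besides the two known lines, on which one step acts trivially, there is a further pair for each integer $k\geq1$ such that the larger Luttinger parameter is at most $1+1/k$ times the smaller. If only $\Lambda$ modes are driven, the stable phase has area $C\Lambda^{-2}\log\Lambda+O(\Lambda^{-2})$, and we compute $C$. For almost all durations, the Loschmidt echo decays at the rate $4\log\cosh\nu$ per mode and cycle, where $\nu$ is the Zamolodchikov distance. We derive this rate from a sum rule for arbitrary sequences of quenches on Narain moduli space, which expresses the decay through the entropies of the interfaces crossed.
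\end{abstract}

\tableofcontents

%===============================================================
\section{Introduction}
\label{Sec:Intro}
%===============================================================

A Tomonaga-Luttinger liquid (TLL) with periodically modulated interactions is an infinite collection of parametric oscillators. Whether a given oscillator is stable is decided by the trace of a $2\times2$ matrix. Whether the liquid is stable is a different question, since infinitely many such conditions must hold at once. In this paper we answer that question exactly for two-step drives, and we compute how fast the liquid heats when it is unstable.

Parametric instabilities of continuously driven TLLs were studied in \cite{BukovHeyl,Fazzini}. Datta, Lapierre, Moosavi, and Tiwari \cite{DLMT} solved the two-step drive mode by mode, obtaining the Loschmidt echo for arbitrary eigenstates and the phase diagram of each mode. They overlaid these diagrams for a few modes, noted that two trivial families of lines survive for any number of modes, and observed that the full echo should generically decay. They did not determine the surviving set or the total decay rate, and they left multi-component liquids and aperiodic drives as open problems. Lin, Lapierre, Moosavi, and Ryu \cite{LLMR} later started from the generic instability of the closed system and showed that dissipation can stabilize all modes. Exact heating rates are also known for drives by spatial deformations of a conformal field theory (CFT) \cite{WFVG,FZW}, but there a single matrix product governs each chirality, so the many-mode problem does not arise.

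For the many-mode echo, the closest earlier result is that of D\'ora, Pollmann, Fort\'agh, and Zar\'and \cite{Dora}. They found that the steady-state exponent after $M$ back-and-forth quenches between two TLLs is $2M$ times that of the ground-state overlap. The mathematics behind such additivity is known from phase averages of matrix products. Examples are the Herman-Avila-Bochi formula \cite{Herman,AvilaBochi}, its extension to pseudo-unitary groups by Sadel \cite{Sadel}, and Gibson's singular trace formula for layered media \cite{Gibson}. We borrow the complex-analytic argument of \cite{Herman,AvilaBochi,Sadel}.

Our main results are the classification of all stable two-step drives and the asymptotic area of the stable phase at finite cutoff. To our knowledge, neither has appeared before. They show in particular that non-trivial drives can be stable in every mode without any dissipation. We also extend the additivity of \cite{Dora} to arbitrary sequences of multi-component theories on a finite ring, under an explicit arithmetic condition on the durations.

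\subsection*{Setup and methods}

We consider $D$ compactified free bosons on a circle of length $L$. The system starts in the ground state $|\Omega\rangle$ of a Hamiltonian $H_0$ and evolves under $H_1,\ldots,H_N$ for times $t_1,\ldots,t_N$. Each $H_j$ is specified by a point in Narain moduli space and by velocities $v_j^I$, $I=1,\ldots,D$. The dimensionless times $\tau_j^I=v_j^It_j/L$ are collected in a vector $\btau$. As an ultraviolet cutoff, only the modes $n=1,\ldots,\Lambda$ are deformed. The Loschmidt echo is
\begin{equation}
\cL=\bigl|\langle\Omega|\ee^{-\ii H_Nt_N}\cdots\ee^{-\ii H_1t_1}|\Omega\rangle\bigr|^2 .
\end{equation}
With $\N=\{0,1,2,\ldots\}$, we call $\btau$ \emph{non-resonant} if
\begin{equation}
\label{nonres}
\bk\cdot\btau\notin\Z\qquad\text{for all }\bk\in\N^{ND}\setminus\{0\}.
\end{equation}
Only non-negative coefficients appear, so the same duration may be used any number of times.

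The two-step drive of \cite{DLMT} has $D=1$, $H_0=H_1$, and Floquet operator $U_F=\ee^{-\ii H_1t_1}\ee^{-\ii H_2t_2}$, with Luttinger parameters $K_1\neq K_2$. For this drive we define
\begin{equation}
\label{nuR}
\nu=\log\sqrt{K_1/K_2},\qquad
\kappa=\ee^{2|\nu|},\qquad
R=\coth|\nu|=\frac{\kappa+1}{\kappa-1}.
\end{equation}
We call a mode \emph{stable} if it does not grow exponentially, which includes the parabolic phase boundary of \cite{DLMT}. The set of times for which all modes $n\leq\Lambda$ are stable is denoted $\cS_\Lambda$, and $\cS_\infty=\bigcap_\Lambda\cS_\Lambda$.

Our approach rests on the fact that mode $n$ sees the times $n\btau$ modulo integers. These points fill out a closed subgroup of a torus. Heating rates are averages over this subgroup, and stability requires the subgroup to avoid the unstable region of the first mode.

\subsection*{Summary of results}

\begin{enumerate}
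\item {\bf Sequences of quenches.} For any $D$, any $N$, and any non-resonant $\btau$,
\begin{equation}
\label{sumrule}
-\lim_{\Lambda\to\infty}\frac{1}{\Lambda}\log\cL=4\sum_{j=0}^{N}\log g_j ,
\end{equation}
where $g_j$ is the $g$-factor of the conformal interface between $H_j$ and $H_{j+1}$, and $H_{N+1}=H_0$. The sequence may be periodic, quasi-periodic, or random.

\item {\bf Floquet drive.} For every periodic drive, the decay rate $\Gamma$ of the echo per mode and cycle exists. It vanishes exactly on $\cS_\infty$, which is a finite union of closed subgroups. For the two-step drive, $\Gamma=4\log\cosh\nu$ at all non-resonant times, and $\cS_\infty$ is as follows. Let $q$ be the reduced denominator of $2(\tau_1+\tau_2)$, with $q=\infty$ if this number is irrational. Then \emph{all modes are stable if and only if there is an odd integer $p$ with $|p|\leq q$ such that}
\begin{equation}
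\label{classification}
(p-1)\tau_1+(p+1)\tau_2\in\Z
\qquad\text{and}\qquad
d_{p,q}:=\frac{\sin(\pi|p|/2q)}{\sin(\pi/2q)}\leq R,
\end{equation}
where $d_{p,\infty}=|p|$. If the inequality is strict, the occupation numbers are bounded uniformly in the mode number and in time. The lines noted in \cite{DLMT} are the cases $p=\pm1$.

\item {\bf Finite cutoff.} For the two-step drive with fixed $\nu\neq0$, the fraction of the $(\tau_1,\tau_2)$ plane that is stable is
\begin{equation}
\label{area}
|\cS_\Lambda|=\frac{6}{\pi^2R}\Biggl[\,\sum_{\substack{p\text{ odd}\\0<p<R}}(R^2-p^2)\Biggr]\frac{\log\Lambda}{\Lambda^2}+O(\Lambda^{-2})
\qquad(\Lambda\to\infty).
\end{equation}
\end{enumerate}

\subsection*{Organization of the paper}

Section~\ref{Sec:Appl} lists systems covered by the setup, and Sec.~\ref{Sec:Alg} reduces the echo to a determinant. The three results are derived in Secs.~\ref{Sec:Quench}, \ref{Sec:Floquet}, and~\ref{Sec:Cutoff}, respectively. We conclude in Sec.~\ref{Sec:Concl}. Four supporting arguments are given in Appendix~\ref{App}.

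%===============================================================
\section{Applications}
\label{Sec:Appl}
%===============================================================

\paragraph{XXZ spin chain.} At zero field, the gapless chain with anisotropy $\Delta$ has $K=\pi/[2(\pi-\arccos\Delta)]$ \cite{Giamarchi}. Any two distinct anisotropies in $[0,1)$ give $\kappa<2$, that is, $R>3$. Within the TLL description, every such drive therefore has the stable lines $p=\pm3$ in \eqref{classification}.

\paragraph{Multi-component liquids.} Spinful wires and coupled chains lead to Hamiltonian densities of the form $\Pi^TP\,\Pi+\partial_x\varphi^TQ\,\partial_x\varphi$ with positive $D\times D$ matrices $P$ and $Q$. A canonical transformation $\varphi\to S\varphi$, $\Pi\to(S^T)^{-1}\Pi$ makes both matrices diagonal and equal. The resulting velocities generally differ, which is why we let them depend on $I$.

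\paragraph{Toroidal sigma models.} For a string on a $D$-torus, each step has a single velocity, and the quenches change the metric and the Kalb-Ramond field. We label the theories by points of the covering space $\mathrm{O}(D,D)/[\mathrm{O}(D)\times\mathrm{O}(D)]$ of Narain moduli space.

%===============================================================
\section{Algebraic framework and interface matrices}
\label{Sec:Alg}
%===============================================================

\subsection{Bogoliubov transformations}

Let $a_n^I$ and $\bar a_n^I$ be the right- and left-moving oscillators of $H_0$, with $[a_n^I,a_m^J]=[\bar a_n^I,\bar a_m^J]=n\delta^{IJ}\delta_{n+m,0}$. For $n>0$, we form the $2D$-component column $\alpha_n=n^{-1/2}(a_n,\bar a_{-n})^T$. The oscillators of $H_j$ are the components of $\sW_j\alpha_n$, where $\sW_j\in\mathrm{O}(D,D)$ is independent of $n$ and preserves $\eta=\diag(1_D,-1_D)$. They have frequencies $2\pi nv_j^I/L$. The zero modes depend only on conserved momenta and windings. Like the modes above the cutoff, they contribute only a phase to the return amplitude.

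In the Heisenberg picture, the protocol maps $\alpha_n$ to $\sT(n\btau)\alpha_n$, where
\begin{equation}
\label{T}
\sT(\bth)=\sG_N\sE_N\sG_{N-1}\cdots\sG_1\sE_1\sG_0,\qquad
\sG_j=\sW_{j+1}\sW_j^{-1},\qquad
\sE_j=\begin{pmatrix}Z_j&0\\0&Z_j^{-1}\end{pmatrix}.
\end{equation}
Here $\sW_0=\sW_{N+1}=1$, and $Z_j$ is diagonal with entries $z_j^I=\ee^{-2\pi\ii\theta_j^I}$. Thus $\sT$ is a $\mathrm{U}(D,D)$-valued function on $\T^{ND}$, where $\T=\mathbb{R}/\Z$.

\subsection{Cartan decomposition and the echo}

Every $\sT\in\mathrm{U}(D,D)$ can be written as
\begin{equation}
\label{Cartan}
\sT=\begin{pmatrix}\sT_{11}&\sT_{12}\\ \sT_{21}&\sT_{22}\end{pmatrix}
=\begin{pmatrix}u_1&0\\0&u_2\end{pmatrix}
\begin{pmatrix}\cosh\mu&\sinh\mu\\ \sinh\mu&\cosh\mu\end{pmatrix}
\begin{pmatrix}u_3&0\\0&u_4\end{pmatrix}
\end{equation}
with $u_i\in\mathrm{U}(D)$ and rapidities $\mu=\diag(\mu_1,\ldots,\mu_D)\geq0$. We define
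\begin{equation}
h(\sT)=\log|\det\sT_{22}|=\sum_{a=1}^D\log\cosh\mu_a .
\end{equation}
On Fock space, the outer factors in \eqref{Cartan} conserve the number of quanta and fix the vacuum up to a phase. The middle factor is a product of $D$ two-mode squeeze operators, with vacuum amplitudes $1/\cosh\mu_a$. It follows that
\begin{equation}
\label{echo}
-\log\cL=2\sum_{n=1}^\Lambda h\bigl(\sT(n\btau)\bigr).
\end{equation}

The same quantity measures the entanglement entropy $S$ between right and left movers. A squeezed pair contributes $2\log\cosh\mu_a+\sinh^2\!\mu_a\log(1+1/\sinh^2\!\mu_a)$ to $S$, and the second term lies between $0$ and $1$. Hence
\begin{equation}
\label{entropy}
0\leq S+\log\cL\leq D\Lambda .
\end{equation}

\subsection{Interface entropy and Zamolodchikov distance}

Let $\nu_1,\ldots,\nu_D$ be the rapidities of one of the matrices $\sG_j$. The deformed-identity interface between the two theories has the $g$-factor given by \cite{BBR,BBDR}
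\begin{equation}
\label{g}
2\log g_j=h(\sG_j)=\sum_a\log\cosh\nu_a .
\end{equation}
We use \eqref{g} as the definition of $g_j$ also when the velocities differ. The Zamolodchikov distance, normalized as in \eqref{nuR}, is $|\nu|=(\sum_a\nu_a^2)^{1/2}$. Since $s\mapsto\log\cosh\sqrt s$ is concave and vanishes at zero,
\begin{equation}
\label{gbounds}
\log\cosh|\nu|\leq2\log g_j\leq D\log\cosh\bigl(|\nu|/\sqrt D\bigr).
\end{equation}
The bounds are attained for a single non-zero rapidity and for equal rapidities, respectively. For $D>1$, the distance therefore does not determine $g_j$.

%===============================================================
\section{Sequences of quantum quenches}
\label{Sec:Quench}
%===============================================================

In this section, we evaluate \eqref{echo} for large $\Lambda$. The matrices $\sG_j$ need not commute, so the problem does not in general split into single-component ones.

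\subsection{Loschmidt echo for the ground state}

For $\sG\in\mathrm{U}(D,D)$, \eqref{Cartan} gives $\|\sG_{22}^{-1}\sG_{21}\|<1$. For any $D\times D$ matrix $X$ with $\|X\|<1$, we can thus define $\sG\cdot X=(\sG_{11}X+\sG_{12})(\sG_{21}X+\sG_{22})^{-1}$. Then
\begin{equation}
\label{graph}
\sG\begin{pmatrix}X\\1\end{pmatrix}=\begin{pmatrix}\sG\cdot X\\1\end{pmatrix}(\sG_{21}X+\sG_{22}),\qquad
\sE_j\begin{pmatrix}X\\1\end{pmatrix}=\begin{pmatrix}Z_jXZ_j\\1\end{pmatrix}Z_j^{-1}.
\end{equation}
The condition $\|X\|<1$ says that $\eta$ is negative definite on the span of the columns of $\binom{X}{1}$. Since $\sG$ preserves $\eta$, also $\|\sG\cdot X\|<1$.

We apply \eqref{T} to $\binom{0}{1}$ one factor at a time, setting
\begin{equation}
X_1=\sG_0\cdot0,\qquad Y_j=Z_jX_jZ_j,\qquad X_{j+1}=\sG_j\cdot Y_j .
\end{equation}
The block $\sT_{22}$ is the product of the factors that appear on the right in \eqref{graph}. Using $|\det Z_j|=1$, we find
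\begin{equation}
\label{factor}
h(\sT)=2\sum_{j=0}^N\log g_j+\Re f(z),\qquad
f(z)=\sum_{j=1}^N\tr\log\bigl[1+(\sG_j)_{22}^{-1}(\sG_j)_{21}Y_j\bigr].
\end{equation}

The recursion for $Y_j$ contains no inverse of $Z_j$. It therefore makes sense on the closed polydisk $|z_j^I|\leq1$, where it gives $\|Y_j\|<1$ by induction. By compactness, this remains true on a slightly larger polydisk. There the power series of each logarithm converges, and $f$ is holomorphic. Moreover, $f(0)=0$, since every $Y_j$ vanishes at $z=0$. Consequently,
\begin{equation}
\label{Taylor}
f(z)=\sum_{\bk\in\N^{ND}\setminus\{0\}}f_{\bk}z^{\bk},\qquad|f_{\bk}|\leq C\ee^{-\gamma|\bk|},
\end{equation}
with $C,\gamma>0$ depending only on the sequence of theories. Inserting this into \eqref{echo} yields
\begin{equation}
\label{exact}
-\log\cL=4\Lambda\sum_{j=0}^N\log g_j+2\Re\sum_{\bk}f_{\bk}\sum_{n=1}^\Lambda\ee^{-2\pi\ii n\bk\cdot\btau}.
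\end{equation}
The inner sum equals $\Lambda$ if $\bk\cdot\btau\in\Z$. Otherwise, its modulus is at most $1/[2\operatorname{dist}(\bk\cdot\btau,\Z)]$. By dominated convergence, we conclude that, for every $\btau$,
\begin{equation}
-\lim_{\Lambda\to\infty}\frac1\Lambda\log\cL=4\sum_{j=0}^N\log g_j+2\Re\sum_{\bk\cdot\btau\in\Z}f_{\bk}.
\end{equation}
Under \eqref{nonres} the last sum is empty, which proves \eqref{sumrule}.

The statement is sharper if $\operatorname{dist}(\bk\cdot\btau,\Z)\geq c|\bk|^{-A}$ for some $c,A>0$ and all $\bk$ in \eqref{Taylor}. The last term in \eqref{exact} is then bounded in $\Lambda$, so $\cL$ equals $\prod_jg_j^{-4\Lambda}$ up to a factor bounded away from $0$ and $\infty$. By the Borel-Cantelli lemma, this holds for almost all values of the distinct entries of $\btau$, however they are repeated.

\subsection{Excited states and aperiodic drives}

A Fock state with finitely many quanta differs from $|\Omega\rangle$ in finitely many modes. For large $\Lambda$, its echo is thus $\cL$ times a factor independent of $\Lambda$. Hence \eqref{sumrule} holds for all such states, unless this factor vanishes, which is the temporal orthogonality found in \cite{DLMT}.

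No periodicity was used above. Let two single-component theories, with non-resonant times $(\tau_1,\tau_2)$, be applied in any order. Then \eqref{sumrule} assigns $2\log\cosh\nu$ to each switch. In the Fibonacci sequence, the rarer letter is always isolated and has frequency $(3-\sqrt5)/2$, so the decay rate per mode and step is $2(3-\sqrt5)\log\cosh\nu$. For independent random steps with probabilities $w$ and $1-w$, it is almost surely $4w(1-w)\log\cosh\nu$. In both examples, $\Lambda\to\infty$ is taken before $N\to\infty$.

%===============================================================
\section{Floquet drive}
\label{Sec:Floquet}
%===============================================================

\subsection{Heating rate}

Consider $M$ repetitions of an $N$-step cycle with $H_0=H_N$. We write $\sF(\bth)$ for the matrix \eqref{T} of one cycle, and we let $\lambda(\bth)$ be the sum of $\log|\xi|$ over the eigenvalues $\xi$ of $\sF(\bth)$ with $|\xi|>1$. This function is continuous and non-negative, and mode $n$ is stable if and only if $\lambda(n\btau)=0$. In Appendix~\ref{App:uniform} we show that
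\begin{equation}
\label{uniform}
\frac1M\,h\bigl(\sF(\bth)^M\bigr)\longrightarrow\lambda(\bth)\qquad\text{uniformly on }\T^{ND}.
\end{equation}

The closure $\G_{\btau}$ of $\{n\btau:n\geq1\}$ is a closed subgroup of $\T^{ND}$. By Weyl's theorem, the points $n\btau$ are equidistributed with respect to its normalized Haar measure. Together with \eqref{echo} and \eqref{uniform}, this gives
\begin{equation}
\label{Gamma}
\Gamma(\btau):=-\lim_{M,\Lambda\to\infty}\frac{\log\cL}{M\Lambda}=2\int_{\G_{\btau}}\lambda ,
\end{equation}
where the limits may be taken jointly or in either order. By \eqref{entropy}, $\Gamma$ is also the rate at which entanglement is produced per mode, in line with the general relation between entanglement growth and Lyapunov exponents \cite{BHY}.

Taking $\Lambda\to\infty$ first and applying \eqref{sumrule} to the $MN$ steps, we obtain
\begin{equation}
\label{plateau}
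\Gamma(\btau)=4\sum_{j=0}^{N-1}\log g_j\qquad\text{for all non-resonant }\btau .
\end{equation}
Each mode is very sensitive to the durations, but the total rate is the same for almost all of them.

Since $\lambda$ is continuous and non-negative, \eqref{Gamma} vanishes if and only if $\lambda=0$ on all of $\G_{\btau}$, which is equivalent to $\btau\in\cS_\infty$. One unstable mode thus forces heating at a rate proportional to $\Lambda$. It also follows that $\cS_\infty$ is the union of the closed subgroups that avoid the open set $\{\lambda>0\}$. By a theorem of Lawrence \cite{Lawrence}, such a union is a union of finitely many closed subgroups; Appendix~\ref{App:Lawrence} contains a short proof for our case. By \eqref{plateau}, every point of $\cS_\infty$ is resonant, unless all $g_j=1$.

\subsection{Phase diagram of the two-step drive}

We now find these subgroups for $U_F=\ee^{-\ii H_1t_1}\ee^{-\ii H_2t_2}$. The Floquet matrix of mode $n$ is
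\begin{equation}
\label{F}
\sF_n=\sE_1\sW^{-1}\sE_2\sW,\qquad
\sW=\begin{pmatrix}\cosh\nu&\sinh\nu\\ \sinh\nu&\cosh\nu\end{pmatrix},
\end{equation}
with $Z_j=\ee^{-2\pi\ii n\tau_j}$, in agreement with Sec.~5.2 of \cite{DLMT}.

\subsubsection{For a single mode}

It is convenient to use the coordinates
\begin{equation}
x=2(\tau_1+\tau_2),\qquad y=2\tau_2 .
\end{equation}
The half-trace of \eqref{F} is $\omega_n=\cosh^2\!\nu\,\cos(\pi nx)-\sinh^2\!\nu\,\cos(\pi n[x-2y])$, so that
\begin{equation}
\label{omega}
\begin{aligned}
1-\omega_n&=2\cosh^2\!\nu\,\Bigl[\sin^2\tfrac{\pi nx}{2}-R^{-2}\sin^2\tfrac{\pi n(x-2y)}{2}\Bigr],\\
1+\omega_n&=2\cosh^2\!\nu\,\Bigl[\cos^2\tfrac{\pi nx}{2}-R^{-2}\cos^2\tfrac{\pi n(x-2y)}{2}\Bigr].
\end{aligned}
\end{equation}
Mode $n$ is stable if and only if $|\omega_n|\leq1$, which is equivalent to
\begin{equation}
\label{star}
\Bigl|\sin\frac{\pi(\epsilon-2ny)}{2}\Bigr|\leq R\,\Bigl|\sin\frac{\pi\epsilon}{2}\Bigr|
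\qquad\text{for all }\epsilon=nx-a,\quad a\in\Z .
\end{equation}
Even $a$ gives the first line of \eqref{omega} and odd $a$ the second, so it suffices to test $|\epsilon|\leq1$. The condition depends only on $(x,y)\in\T^2$.

\subsubsection{For all modes}

Suppose that all modes are stable, and let $\G\subset\T^2$ be the closed subgroup generated by $(x,y)$. Since $\cS_1$ is closed, $\G\subset\cS_1$. Setting $n=1$ and $\epsilon=0$ in \eqref{star} shows that the origin is the only point of $\cS_1$ with vanishing first coordinate. The projection of $\G$ to the first coordinate is therefore injective. Its image is the closed subgroup generated by $x$, which is $\T$ if $q=\infty$ and cyclic of order $q$ otherwise.

Since $\G$ is compact, the inverse of this projection is continuous. The second coordinate is thus a continuous character of the image. All such characters are multiplications by integers, so
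\begin{equation}
\label{line}
y=-kx\pmod 1\qquad\text{for some }k\in\Z .
\end{equation}
With $p=2k+1$, this is the first condition in \eqref{classification}. For finite $q$, the integer $p$ is only defined modulo $2q$, and we choose $|p|\leq q$.

It remains to decide which points satisfying \eqref{line} are stable. For these points, \eqref{star} becomes
\begin{equation}
\label{dirichlet}
|\sin(\pi p\epsilon/2)|\leq R\,|\sin(\pi\epsilon/2)| .
\end{equation}
As $n$ and $a$ vary, $\epsilon$ runs through a dense subset of $\mathbb{R}$ if $q=\infty$, and through $\Z/q$ otherwise. In the first case, \eqref{dirichlet} holds if and only if $|p|\leq R$, because $|\sin pt|\leq|p||\sin t|$ and the ratio tends to $|p|$ as $t\to0$. In the second case, we show in Appendix~\ref{App:trig} that
\begin{equation}
\label{trig}
|\sin(\pi p\epsilon/2)|\leq d_{p,q}\,|\sin(\pi\epsilon/2)|\qquad\text{for all }\epsilon\in\Z/q,
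\end{equation}
with equality at $\epsilon=1/q$. In both cases, all modes are stable if and only if $d_{p,q}\leq R$. This proves \eqref{classification}.

\subsubsection{Stable lines and points}

The entire line \eqref{line} is stable if and only if $|p|\leq R$. In terms of $\kappa$, the lines
\begin{equation}
\label{lines}
k\tau_1+(k+1)\tau_2\in\tfrac12\Z,\qquad(k+1)\tau_1+k\tau_2\in\tfrac12\Z\qquad(k\geq1)
\end{equation}
are stable exactly when $\kappa\leq1+1/k$. Including the trivial pair $k=0$, there are $2\lfloor\kappa/(\kappa-1)\rfloor$ stable lines on the torus. For $K_1/K_2=1.2$, the value used for the overlaid diagrams in \cite{DLMT}, there are twelve.

All other stable points are rational and have $|p|>R$. Since $d_{p,q}\geq2|p|/\pi$, they require $|p|\leq\pi R/2$. Since $d_{p,q}\to|p|$ as $q\to\infty$, each such $p$ allows only finitely many $q$. These points are therefore finite in number.

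For $3\leq|p|\leq q$, we have $d_{p,q}\geq d_{3,q}=3-4\sin^2(\pi/2q)\geq2$, with equality for $|p|=q=3$. We conclude that there are three regimes:
\begin{enumerate}
\item If $1<\kappa\leq2$, the stable phase contains non-trivial lines.
\item If $2<\kappa\leq3$, it consists of the trivial lines and finitely many points, among them $\tau_1=\tau_2=1/6$.
\item If $\kappa>3$, it consists of the trivial lines only.
\end{enumerate}

At non-resonant times, \eqref{plateau} gives $\Gamma=4\log\cosh\nu$. Resonances can enhance this rate as well as suppress it. For $x\in\Z$ and irrational $y$, \eqref{Gamma} and \eqref{omega} give $\Gamma=(8/\pi)\int_0^{\pi/2}\dd\phi\,\operatorname{arsinh}(|\sinh\nu|\sin\phi)$, which is of order $|\nu|$ rather than $\nu^2$ for weak drives.

The classification also covers two-step drives between any two Narain CFTs. With a single velocity per step, the matrices $\sE_j$ commute with the outer factors in \eqref{Cartan}. The Floquet matrix is then conjugate to a direct sum of $D$ matrices \eqref{F} with parameters $\nu_a$. Since \eqref{star} becomes stronger as $|\nu|$ grows, $\cS_\Lambda$ and $\cS_\infty$ are those of a single component with $\nu=\max_a\nu_a$.

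\subsection{Occupation numbers}

Stability of each mode does not by itself exclude oscillations whose amplitude is unbounded in $n$. We now exclude this when $d=d_{p,q}<R$. Starting from $|\Omega\rangle$, the number of right movers in mode $n$ after $M$ cycles is $\mathcal{N}_n(M)=|(\sF_n^M)_{12}|^2$, and likewise for left movers.

We multiply the two lines of \eqref{omega} and apply \eqref{trig}, or $|\sin pt|\leq|p||\sin t|$ if $q=\infty$, at $\epsilon=nx$ and $\epsilon=nx-1$. This yields
\begin{equation}
\sqrt{1-\omega_n^2}\geq\cosh^2\!\nu\,(1-d^2/R^2)\,|\sin\pi nx| .
\end{equation}
From \eqref{F} and \eqref{line},
\begin{equation}
|(\sF_n)_{12}|=|\sinh2\nu\,\sin\pi nkx|\leq\frac{2|k|\cosh^2\!\nu}{R}\,|\sin\pi nx| .
\end{equation}
If $\sin\pi nx=0$, then $\sF_n$ is diagonal and $\mathcal{N}_n(M)=0$. Otherwise $\omega_n=\cos\phi$ with $\sin\phi\neq0$, and the Cayley-Hamilton theorem gives $(\sF_n^M)_{12}=(\sF_n)_{12}\sin(M\phi)/\sin\phi$. The factors $|\sin\pi nx|$ cancel, and we conclude that
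\begin{equation}
\label{occupation}
\mathcal{N}_n(M)\leq\left(\frac{|p-1|\,R}{R^2-d_{p,q}^2}\right)^2\qquad\text{for all }n\text{ and }M .
\end{equation}
For example, if $K_1/K_2=1.2$ and $\tau_1+2\tau_2\in\frac12\Z$, every occupation number stays below $0.04$ at all stroboscopic times.

%===============================================================
\section{Stable phase at finite cutoff}
\label{Sec:Cutoff}
%===============================================================

In applications only finitely many modes are driven, and the stable phase has positive area. We compute this area by showing that, up to a controlled error, two of the $\Lambda$ conditions \eqref{star} imply all the others. Which two depends on $x$. The map $(2\tau_1,2\tau_2)\mapsto(x,y)$ preserves area on $\T^2$, so we continue to use $(x,y)$. Constants in this section may depend on $R$.

\subsection{Reduction to two modes}

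The reduced fractions with denominator at most $\Lambda$ divide $[0,1]$ into Farey intervals $I=(a/q,a'/q')$; from here on, $q$ and $q'$ denote these denominators. They satisfy $a'q-aq'=1$ and $q+q'>\Lambda$ \cite{HW}. With $m=\min(q,q')$, the length of $I$ is
\begin{equation}
\label{ell}
\ell=\frac1{qq'}<\frac{2}{m\Lambda}.
\end{equation}
For $x\in I$, let $u=x-a/q$ and $u'=a'/q'-x$, so that $u+u'=\ell$. The modes $q$ and $q'$ have the detunings $\epsilon=qx-a=qu$ and $\epsilon'=q'x-a'=-q'u'$, with $|\epsilon|\leq1/q'$ and $|\epsilon'|\leq1/q$. For large $m$, it is thus natural to linearize \eqref{star} for these two modes. For $\rho>0$, let $\cT_I(\rho)$ be the set of $(x,y)\in I\times\T$ such that
\begin{equation}
\label{linear}
|\epsilon-2(qy-b)|\leq\rho|\epsilon|,\qquad|\epsilon'-2(q'y-b')|\leq\rho|\epsilon'|
\end{equation}
for some integers $b$ and $b'$. In Appendix~\ref{App:sandwich} we prove that there are constants $C$ and $m_0$ such that
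\begin{equation}
\label{sandwich}
\cT_I(R-C/m^2)\subset\cS_\Lambda\cap(I\times\T)\subset\cT_I(R+C/m^2)\qquad\text{if }m\geq m_0 .
\end{equation}

Since $a'q-aq'=1$, there are unique integers $k$ and $l$ with $(b,b')=-k(a,a')+l(q,q')$. Writing $y=l-kx+\delta$ and $p=2k+1$ turns \eqref{linear} into
\begin{equation}
\label{parallelogram}
|pu-2\delta|\leq\rho u,\qquad|pu'+2\delta|\leq\rho u' .
\end{equation}
Adding these inequalities shows that $|p|\leq\rho$. For such $p$, they describe a parallelogram around the line \eqref{line},
\begin{equation}
-\min\{(\rho-p)u,(\rho+p)u'\}\leq2\delta\leq\min\{(\rho+p)u,(\rho-p)u'\}.
\end{equation}
Its area is $\ell^2(\rho^2-p^2)/4\rho$, as follows from $\int_0^\ell\dd u\,\min\{Au,B(\ell-u)\}=AB\ell^2/[2(A+B)]$. If $m>\rho$, the right-hand sides of \eqref{linear} are smaller than $1$, so $x$ and $y\in\mathbb{R}$ determine $b$ and $b'$. The parallelograms are then disjoint and embedded in $I\times\T$. Hence
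\begin{equation}
\label{Phi}
|\cT_I(\rho)|=\ell^2\Phi(\rho),\qquad\Phi(\rho)=\frac1{2\rho}\sum_{\substack{p\text{ odd}\\0<p<\rho}}(\rho^2-p^2).
\end{equation}
The function $\Phi$ is locally Lipschitz. After increasing $m_0$ if necessary, \eqref{sandwich} therefore gives
\begin{equation}
\label{local}
|\cS_\Lambda\cap(I\times\T)|=\ell^2\bigl[\Phi(R)+O(m^{-2})\bigr]\qquad(m\geq m_0).
\end{equation}

\subsection{Total area}

There are at most $2m$ intervals with a given $m$. By \eqref{ell}, the errors in \eqref{local} add up to $O(\Lambda^{-2}\sum_mm^{-3})=O(\Lambda^{-2})$.

The number of intervals with $m<m_0$ is bounded, and each has $\ell<2/\Lambda$. On such an interval, mode $m$ has detuning at most $2/\Lambda$. Since $|\sin\pi t|\geq2\operatorname{dist}(t,\Z)$, \eqref{star} confines $y$ to a set of measure at most $\pi R/\Lambda$. These intervals thus contribute $O(\Lambda^{-2})$ both to $|\cS_\Lambda|$ and to $\sum_I\ell^2$. Altogether,
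\begin{equation}
\label{total}
|\cS_\Lambda|=\Phi(R)\sum_I\ell^2+O(\Lambda^{-2}).
\end{equation}

The remaining sum is classical \cite{Hall}, and we recall how its leading term arises. For $m\leq\Lambda/2$, there are $\varphi_E(m)$ reduced fractions modulo $1$ with denominator $m$, where $\varphi_E$ is Euler's totient. Each borders two intervals whose other denominator lies in $(\Lambda-m,\Lambda]$. The intervals with $m>\Lambda/2$ number at most $\Lambda^2$, and each has $\ell<4/\Lambda^2$. Thus
\begin{equation}
\sum_I\ell^2=\frac{2}{\Lambda^2}\sum_{m\leq\Lambda/2}\frac{\varphi_E(m)}{m^2}\Bigl[1+O\Bigl(\frac m\Lambda\Bigr)\Bigr]+O(\Lambda^{-2})
=\frac{12\log\Lambda}{\pi^2\Lambda^2}+O(\Lambda^{-2}),
\end{equation}
where we used $\sum_{m\leq X}\varphi_E(m)/m^2=(6/\pi^2)\log X+O(1)$. Inserting this and \eqref{Phi} into \eqref{total} proves \eqref{area}.

Each term in \eqref{area} is the contribution of one pair of stable lines, and it vanishes continuously at the threshold where that pair disappears. The coefficient of $\Lambda^{-2}\log\Lambda$ equals $12/(\pi^2\sinh2|\nu|)$ for $\kappa\geq2$, and it is asymptotic to $2/(\pi\nu)^2$ as $\nu\to0$. The trivial lines alone would only give a coefficient of order $1/|\nu|$. For weak drives, the lines \eqref{lines} therefore account for almost all of the leading term.

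%===============================================================
\section{Concluding remarks}
\label{Sec:Concl}
%===============================================================

We have passed from the single-mode analysis of \cite{DLMT} to the phase diagram of the full liquid. For the two-step drive, the stable phase is given by \eqref{classification}, and its area at finite cutoff by \eqref{area}. Away from resonances, any sequence of marginal quenches suppresses the echo by $g^{-4}$ per mode for each interface crossed. For one component, this is a function of the Zamolodchikov distance. For several components, the distance only provides the bounds \eqref{gbounds}.

We close with some questions that we have not settled.

\paragraph{Longer cycles.} For three or more steps, we showed that the stable phase is a finite union of resonant subgroups, but we have not listed them.

\paragraph{Band curvature.} Our results assume a linear dispersion. The stable drives remain stable if $\nu$ is replaced by mode-dependent values of smaller modulus, since \eqref{star} is monotonic. Curvature instead detunes the phases $n\tau_j$, and it should limit how many modes can be stabilized in a lattice model.

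\paragraph{Other conformal manifolds.} Both sides of \eqref{sumrule} suggest analogues for orbifolds and for current-current deformations of Wess-Zumino-Witten models. Our derivation uses free oscillators and a mode cutoff, and it is open how much of it survives beyond that setting.

\appendix
%===============================================================
\section{Computational details}
\label{App}
%===============================================================

\subsection{Uniform convergence of the growth rate}
\label{App:uniform}

By \eqref{Cartan}, the singular values of $\sT$ are $\ee^{\pm\mu_a}$. Its $D$th exterior power thus satisfies $\log\|{\wedge^D}\sT\|=\sum_a\mu_a$, which differs from $h(\sT)$ by at most $D\log2$. It is therefore enough to prove \eqref{uniform} for $b_M(\bth)=\log\|{\wedge^D}\sF(\bth)^M\|$, which is continuous, non-negative, and subadditive in $M$.

The spectrum of $\sF$ is invariant under $\xi\mapsto1/\bar\xi$, so ${\wedge^D}\sF$ has spectral radius $\ee^\lambda$. Hence $b_M\geq M\lambda$, and $b_M/M\to\lambda$ pointwise by Gelfand's formula. Given $\varepsilon>0$, each point thus has a neighborhood on which $b_{M'}<M'(\lambda+\varepsilon)$ for some $M'$. On that neighborhood, subadditivity gives $b_M\leq M(\lambda+\varepsilon)+M'\max b_1$ for all $M$. Finitely many such neighborhoods cover the torus, which proves \eqref{uniform}.

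\subsection{Finiteness of the number of stable subgroups}
\label{App:Lawrence}

Closed subgroups of $\T^{ND}$ are the annihilators $A^\perp$ of subgroups $A\subset\Z^{ND}$, and the Fourier transform of the Haar measure of $A^\perp$ is the indicator function of $A$. Let $\mathcal{X}$ be the set of subgroups $A$ with $\int_{A^\perp}\lambda=0$, viewed as a subset of the compact metrizable space $\{0,1\}^{\Z^{ND}}$.

A pointwise limit of subgroups is a subgroup, and the corresponding Haar measures converge weakly. Since $\lambda$ is continuous, $\mathcal{X}$ is closed and hence compact. Each $A$ is finitely generated, so the set $\{A'\in\mathcal{X}:A'\supset A\}$ is open in $\mathcal{X}$. Finitely many of these sets, with $A_1,\ldots,A_s\in\mathcal{X}$, cover $\mathcal{X}$. Every closed subgroup on which $\lambda$ vanishes is then contained in some $A_i^\perp$, and so $\cS_\infty=A_1^\perp\cup\dots\cup A_s^\perp$.

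\subsection{A trigonometric inequality}
\label{App:trig}

To prove \eqref{trig}, we may assume $3\leq p\leq q$, since $|p|=1$ is trivial and the sign of $p$ is irrelevant. By periodicity and evenness, we may also take $\epsilon=j/q$ with $1\leq j\leq q$. Set $t=\pi/2q$ and
\begin{equation}
\chi(s)=\frac{\sin ps}{\sin s}=\sum_{i=0}^{p-1}\cos\bigl[(p-1-2i)s\bigr].
\end{equation}
We must show that $|\chi(jt)|\leq\chi(t)$. On $[0,\pi/p]$, the function $\chi$ is non-negative and every term in the sum is non-increasing. This settles the case $jt\leq\pi/p$. Otherwise $\pi/p<jt\leq\pi/2$. Using $2s/\pi\leq\sin s\leq s$ on $[0,\pi/2]$ and $pt\leq\pi/2$, we then have
\begin{equation}
|\chi(jt)|\leq\frac1{\sin(\pi/p)}\leq\frac p2<\frac{2p}{\pi}\leq\chi(t).
\end{equation}

\subsection{Comparison with the linearized conditions}
\label{App:sandwich}

We first prove the second inclusion in \eqref{sandwich}. Let $m\geq\pi R/2$, and let $b$ be an integer nearest to $qy-\epsilon/2$. If mode $q$ is stable, then \eqref{star}, $|\epsilon|\leq1/m$, and $\arcsin s\leq s+s^3$ on $[0,1]$ give
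\begin{equation}
|\epsilon-2(qy-b)|\leq\frac2\pi\arcsin\frac{\pi R|\epsilon|}{2}\leq R\Bigl(1+\frac{\pi^2R^2}{4m^2}\Bigr)|\epsilon| .
\end{equation}
The same argument applies to mode $q'$.

For the first inclusion, let $p_*$ be the largest odd integer strictly smaller than $R$, and set
\begin{equation}
C_1=\frac{\pi R}{R-p_*},\qquad\rho=R\Bigl(1-\frac{\pi^2C_1^2}{24m^2}\Bigr),
\end{equation}
with $m$ large enough that $\rho>0$. A point of $\cT_I(\rho)$ satisfies \eqref{parallelogram} with $|p|\leq\rho$, and hence $|p|\leq p_*$. Take any $n\leq\Lambda$ and any $\tilde\epsilon=nx-\tilde a$ with $\tilde a\in\Z$ and $|\tilde\epsilon|\leq1$. Modulo $2$, we have $\tilde\epsilon-2ny=w$, where $w=p\tilde\epsilon-2n\delta$. We must therefore show that
\begin{equation}
\label{goal}
|\sin(\pi w/2)|\leq R\,|\sin(\pi\tilde\epsilon/2)| .
\end{equation}

Suppose first that $|\tilde\epsilon|<C_1/m$. The fraction $\tilde a/n$ does not lie in $I$. If it lies to the left, then $\tilde\epsilon/n=u+s$ with $s\geq0$, and \eqref{parallelogram} gives
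\begin{equation}
|w|/n\leq|pu-2\delta|+|p|s\leq\rho(u+s).
\end{equation}
If it lies to the right, then $\tilde\epsilon/n=-(u'+s)$, and the second inequality in \eqref{parallelogram} gives $|w|/n\leq\rho(u'+s)$. In both cases $|w|\leq\rho|\tilde\epsilon|$. Using $\sin t\geq t-t^3/6$ for $t\geq0$, we obtain
\begin{equation}
\Bigl|\sin\frac{\pi w}{2}\Bigr|\leq\frac{\pi\rho|\tilde\epsilon|}{2}\leq R\,\frac{\pi|\tilde\epsilon|}{2}\Bigl(1-\frac{\pi^2\tilde\epsilon^2}{24}\Bigr)\leq R\,\Bigl|\sin\frac{\pi\tilde\epsilon}{2}\Bigr| .
\end{equation}

Suppose next that $|\tilde\epsilon|\geq C_1/m$. From \eqref{parallelogram}, $|2\delta|\leq2R\min(u,u')\leq R\ell$, so \eqref{ell} gives $|n\delta|\leq R/m$. Since $|\sin(\pi\tilde\epsilon/2)|\geq|\tilde\epsilon|\geq C_1/m$,
\begin{equation}
\Bigl|\sin\frac{\pi w}{2}\Bigr|\leq p_*\Bigl|\sin\frac{\pi\tilde\epsilon}{2}\Bigr|+\frac{\pi R}{m}\leq R\,\Bigl|\sin\frac{\pi\tilde\epsilon}{2}\Bigr| .
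\end{equation}
This proves \eqref{goal}. As $\cT_I(\rho)$ increases with $\rho$, both inclusions in \eqref{sandwich} hold with a common constant $C$.

\end{document}
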